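# Hill's conjecture on Eilenberg–Mac Lane spectra, from the faces of a simplex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ullman proved Hill's conjecture describing the slice tower of an Eilenberg–Mac Lane $G$-spectrum. We give a direct proof for every finite group $G$. It rests on one observation: after one suspension, the faces of the simplex with vertex set $G$ are regular slice cells. The proof uses no geometric fixed points, no isotropy separation and no induction on the group.

## 1. Introduction

### The theorem

Let $G$ be a finite group. We work in the homotopy category of genuine $G$-spectra. A *regular cell of dimension $m|K|$* is a spectrum $G_+\wedge_K S^{m\rho_K}$, where $K\le G$, $m\in\mathbb Z$, and $\rho_K$ is the real regular representation.

As in [U], a nonempty full subcategory is *localizing* if it is closed under isomorphisms, cofibers, extensions, wedges, retracts and well-ordered homotopy colimits. Let $\bar\tau_k$ be the localizing subcategory generated by the regular cells of dimension at least $k$. Write $X\ge k$ if $X\in\bar\tau_k$, and $X<k$ if $[W,X]^G=0$ for all $W\ge k$.

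The *regular slice tower* of $X$ consists of the terminal maps $\bar P_kX\to X$ from objects of $\bar\tau_k$. The *regular $k$-slice* is the cofiber of $\bar P_{k+1}X\to\bar P_kX$.

For a Mackey functor $M$, write $M(K)$ for $M(G/K)$ and put
$$F^kM(K)=\{x\in M(K): \operatorname{res}^K_Jx=0\text{ for all }J\le K\text{ with }|J|<k\}.$$
These subgroups are preserved by restriction and conjugation, and by transfer because of the double coset formula. So $F^kM$ is a sub-Mackey functor. Note that $F^kM(J)=0$ when $|J|<k$.

**Theorem** (Hill's conjecture; [U, Theorem 5.3]). *For every finite group $G$, Mackey functor $M$ and integer $k$,*
$$\bar P_k(\Sigma HM)\simeq\Sigma H(F^kM),$$
*naturally in $M$. The maps in the tower, and the maps to $\Sigma HM$, are induced by inclusions. In particular, the regular $k$-slice is $\Sigma H(F^kM/F^{k+1}M)$.*

This is the result I take as the main theorem of [U]. The appendix also covers the other conjecture of Hill proved there.

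### Previous proofs

Hill [H] stated the conjecture and proved it for cyclic $p$-groups. The substantial part of the general case is the lower bound $\Sigma H(F^kM)\ge k$. I know two routes to it.

1. **Ullman's proof** [U, Lemma 5.1] inducts on $|G|$. It uses the compatibility of slice truncation with restriction to reduce to spectra concentrated over $G$. These are handled by localization at a family of subgroups and geometric fixed points [U, §4], together with a second induction on $|G|$ [U, Proposition 3.1].

2. **The Hill–Yarnall criterion** [HY], generalized by Wilson [W], says that $X\ge k$ if and only if $\pi_i\Phi^KX=0$ for all $K\le G$ and $i<k/|K|$. This gives the shortest deduction I know, but the criterion contains the difficulty. Its proof uses induction on $|G|$, isotropy separation, and the slice filtration of spectra concentrated over $G$.

Even when cut down to the case needed, both routes induct on the group, split off a spectrum concentrated over $G$, and analyze that spectrum separately.

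### What is new

We replace all three steps by one explicit finite filtration of a $G$-space equivalent to $S^1$ (Lemma 3). Smashing it with $H(F^kM)$ gives the lower bound. The same filtration gives Ullman's comparison of the regular and original slice filtrations. The proof uses no general theorem about slice towers, not even their existence.

Lemmas 1 and 2 are standard, and the easy upper bound in §4 is essentially Ullman's argument. All three are proved here. The top step of our filtration is the suspension of the familiar sequence $S(\rho_G-1)_+\to S^0\to S^{\rho_G-1}$, used in [HHR] and [U]. Its layers are wedges of the kind that occur in the distributive law for norms in [HHR].

I do not know of an earlier use of the whole filtration for this problem. The comparison and references are from memory, since I could not search the literature.

## 2. Preliminaries

We use the following foundational facts [LMS, M]. Write $i_J^*$ for restriction to $J$.

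**(A)** Induction is left adjoint to restriction, and $G/J_+\wedge X\simeq G_+\wedge_J i_J^*X$. There is a double coset formula
$$(G_+\wedge_KX)\wedge(G_+\wedge_{J}Y)\simeq\bigvee_{KgJ}G_+\wedge_L(i_L^*X\wedge i_L^*\,{}^gY),\qquad L=K\cap gJg^{-1}.$$

**(B)** A connective $G$-spectrum, meaning one with no negative homotopy Mackey functors, has a CW model with cells $G/J_+\wedge S^i$, $i\ge0$. Each $G/J_+$ is a regular cell of dimension $0$, so connective spectra are $\ge0$.

**(C)** The spectrum $HM$ is functorial in $M$, has $\underline\pi_0=M$, and has no other homotopy. Short exact sequences of Mackey functors give cofiber sequences. Working cell by cell, $[\Sigma^jT,HM]^K=0$ for $j>0$ and any finite pointed $K$-CW complex $T$.

**Lemma 1.** *Let $X'\to X\to X''$ be a cofiber sequence with $X'\ge k$. Suppose that $[\Sigma^jC,X'']^G=0$ for all $j\ge0$ and all regular cells $C$ of dimension at least $k$. Then $X'\to X$ is $\bar P_kX\to X$.*

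*Proof.* The spectra $W$ for which the mapping space $\operatorname{Map}_G(W,X'')$ is weakly contractible form a localizing subcategory. By hypothesis it contains $\bar\tau_k$. So for $W\ge k$ the outer terms vanish in the exact sequence
$$[\Sigma W,X'']^G\to[W,X']^G\to[W,X]^G\to[W,X'']^G.$$
The middle map is therefore bijective, which is the required universal property. ∎

**Lemma 2.** *If $X\ge a$ and $Y\ge b$, then $X\wedge Y\ge a+b$.*

*Proof.* The smash product preserves cofiber sequences and homotopy colimits in each variable, so we may assume that $X$ and $Y$ are regular cells. Since $i_L^*\rho_K=[K:L]\rho_L$, the formula in (A) writes $X\wedge Y$ as a wedge of regular cells of dimension $\dim X+\dim Y$. ∎

## 3. The simplex

Let
$$\Delta=\Big\{p\colon G\to[0,1]\ :\ \sum_{g\in G}p(g)=1\Big\}$$
be the simplex with vertex set $G$, on which $G$ acts by left translation. It contracts equivariantly to its barycenter.

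For $d\ge0$, let $\Delta_d$ be the union of the faces with at most $d$ **vertices**. Thus $\Delta_0=\emptyset$, and $\Delta_d=\Delta$ for $d\ge|G|$. Barycentric subdivision makes $\Delta$ a finite $G$-CW complex with the $\Delta_d$ as subcomplexes. As usual, $T/\emptyset$ means $T_+$.

**Lemma 3.** *Let $d\ge1$.*

1. *Every isotropy group of $\Delta_d$ has order at most $d$.*
2. *$\Sigma(\Delta_d/\Delta_{d-1})$ is a wedge of regular cells of dimension $d$.*

*Proof.* Let $A\subseteq G$ be nonempty, with stabilizer $G_A=\{g:gA=A\}$. The group $G_A$ acts freely on $A$, so
$$|A|=m|G_A|\quad\text{and}\quad\mathbb R^A\cong m\rho_{G_A}\qquad\text{for some }m\ge1.\tag{$*$}$$
The isotropy group of a point $p$ stabilizes the support of $p$. This proves (1).

The space $\Delta_d\smallsetminus\Delta_{d-1}$ is the disjoint union of the open faces $U_A=\{p:\operatorname{supp}p=A\}$ with $|A|=d$. Hence $\Sigma(\Delta_d/\Delta_{d-1})$ is the one-point compactification of $\coprod_{|A|=d}\mathbb R\times U_A$. The map
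$$\mathbb R\times U_A\to\mathbb R^A,\qquad(t,p)\mapsto\big(t+\log p(a)\big)_{a\in A},$$
is a $G_A$-equivariant homeomorphism. Choosing one $A$ from each $G$-orbit of $d$-element subsets, we get
$$\Sigma(\Delta_d/\Delta_{d-1})\cong\bigvee_{[A]}G_+\wedge_{G_A}S^{\mathbb R^A}.$$
By $(*)$, each summand is a regular cell of dimension $d$. ∎

For example, when $G=C_4$, the vertices, edges, triangles and interior of the tetrahedron give, respectively,
$$G_+\wedge S^1,\qquad(G_+\wedge S^2)\vee(G_+\wedge_{C_2}S^{\rho_{C_2}}),\qquad G_+\wedge S^3,\qquad S^{\rho_G}.$$

**Proposition 4.** *Let $k\ge1$ and $n\in\mathbb Z$. If $E\ge n$, and $i_J^*E\simeq0$ whenever $|J|<k$, then $\Sigma E\ge n+k$.*

*Proof.* Put $E_d=\Sigma(\Delta_d)_+\wedge E$ and consider
$$E_{k-1}\to E_k\to E_{k+1}\to\cdots.$$

By Lemma 3(1), the cells of $\Delta_{k-1}$ have type $G/J$ with $|J|<k$. For these, $G/J_+\wedge E\simeq0$ by (A). Thus $E_{k-1}\simeq0$.

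For $d\ge k$, the cofiber of $E_{d-1}\to E_d$ is $\Sigma(\Delta_d/\Delta_{d-1})\wedge E$. It is $\ge n+k$ by Lemmas 3(2) and 2. Closure under extensions now gives $E_d\ge n+k$ for all $d\ge k$.

Finally, $E_d\simeq\Sigma E$ for $d\ge|G|$, because $\Delta$ is $G$-contractible. ∎

## 4. Proof of the theorem

First let $k\ge1$, and put $Q=M/F^kM$. We check the two hypotheses of Lemma 1 for
$$\Sigma H(F^kM)\to\Sigma HM\to\Sigma HQ.$$

**Lower bound.** The spectrum $H(F^kM)$ is connective, and it restricts to zero on every subgroup of order less than $k$. Proposition 4 with $n=0$ gives $\Sigma H(F^kM)\ge k$.

**Upper bound.** Let $C=G_+\wedge_KS^{m\rho_K}$ with $m|K|\ge k$. Then $m\ge1$, so we may write $m\rho_K=\mathbb R\oplus V$. We have
$$[\Sigma^jC,\Sigma HQ]^G=[\Sigma^jS^V,HQ]^K,$$
which vanishes for $j>0$ by (C). For $j=0$, the cofiber sequence $S(V)_+\to S^0\to S^V$ and (C) identify this group with the kernel of
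$$Q(K)\to[S(V)_+,HQ]^K.$$

Let $x$ lie in this kernel, and lift it to $y\in M(K)$. If $J\le K$ and $|J|<k$, then
$$\dim V^J=m|K|/|J|-1>0.$$
So the projection $K/J_+\to S^0$ factors through $S(V)_+$, and therefore $\operatorname{res}^K_Jx=0$. Since $Q(J)=M(J)$, also $\operatorname{res}^K_Jy=0$. This holds for every such $J$, so $y\in F^kM(K)$ and $x=0$.

**Conclusion.** Lemma 1 gives $\bar P_k(\Sigma HM)\simeq\Sigma H(F^kM)$ over $\Sigma HM$ for $k\ge1$. Since $F^1M=M$, we have in particular $\Sigma HM\ge1$. So for $k\le0$ both sides are $\Sigma HM$.

By the universal property, a map from an object of $\bar\tau_k$ to $\bar P_kX$ is determined by its composite to $X$. Hence the identifications are natural in $M$, and the tower maps are induced by $F^{k+1}M\subseteq F^kM$. The formula for the slices follows from (C). ∎

## 5. The original slice filtration

Hill stated his conjecture for the original slice filtration of [HHR]. There, $\tau_n$ is generated by the regular cells of dimension at least $n$ and the desuspensions of the regular cells of dimension at least $n+1$. Let $P_nX\to X$ be the terminal map from an object of $\tau_n$.

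**Corollary 5.** *For every integer $n$, we have $\Sigma\tau_n=\bar\tau_{n+1}$ and $P_nHM\simeq H(F^{n+1}M)$.*

The first assertion is [U, Proposition 3.1].

*Proof.* The category $\Sigma\tau_n$ is generated by the generators of $\bar\tau_{n+1}$ together with the spectra $\Sigma C$, where $C$ is a regular cell of dimension at least $n$. Apply Proposition 4 with $k=1$, for which the vanishing hypothesis is empty. It gives $\Sigma C\ge n+1$, proving the first assertion. Hence $P_n\simeq\Sigma^{-1}\bar P_{n+1}\Sigma$, and the theorem gives the second. ∎

## Appendix. Spectra concentrated over a normal subgroup

On the way to the theorem, Ullman proves another conjecture of Hill [U, Theorem 4.4 and Corollary 4.5]. Nothing above needs it, but we include a proof for completeness. The computation on cells is Ullman's. An adjunction replaces his general localization theorem [U, Theorem 4.1].

Let $N\trianglelefteq G$, and let $\mathcal F[N]$ be the family of subgroups not containing $N$. We use these standard facts [LMS, II.9]:

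- The geometric fixed point functor $\Phi^N$, from $G$-spectra to $G/N$-spectra, is symmetric monoidal and sends $\Sigma^\infty T$ to $\Sigma^\infty T^N$.
- It has a fully faithful right adjoint $\phi_N^*$, whose image consists of the spectra concentrated over $N$, and $\phi_N^*\Phi^NX\simeq\tilde E\mathcal F[N]\wedge X$.
- Both functors are exact and preserve homotopy colimits.

Here we also use the existence, for every $Y$ and $r$, of a cofiber sequence $\bar P_rY\to Y\to Y''$ with $Y''<r$ (the nullification construction of [DF]).

**Proposition 6.** *Let $Y$ be a $G/N$-spectrum, $k\in\mathbb Z$, and $r=\lceil k/|N|\rceil$. Then $\phi_N^*Y\ge k$ if and only if $Y\ge r$, and*
$$\bar P_k\phi_N^*Y\simeq\phi_N^*\bar P_rY.$$

*Proof.* We have
$$\Phi^N(G_+\wedge_KS^{m\rho_K})\simeq\begin{cases}(G/N)_+\wedge_{K/N}S^{m\rho_{K/N}}&\text{if }N\le K,\\0&\text{otherwise.}\end{cases}$$
For $m\ge0$ this is a computation of fixed points of spaces. It follows for $m<0$ because the cells for $m$ and $-m$ are Spanier–Whitehead dual, and $\Phi^N$ preserves duals.

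Thus the nonzero images of the generators of $\bar\tau_k^G$ are exactly the generators of $\bar\tau_r^{G/N}$. In particular, $\Phi^N\bar\tau^G_k\subseteq\bar\tau^{G/N}_r$.

For a generator $C$ of $\bar\tau_k^G$, (B) and Lemma 2 give $\phi_N^*\Phi^NC\simeq\tilde E\mathcal F[N]\wedge C\ge k$. So $\phi_N^*\bar\tau^{G/N}_r\subseteq\bar\tau^G_k$. Since $\Phi^N\phi_N^*\simeq\mathrm{id}$, the two inclusions prove the first claim.

By adjunction, the first inclusion also shows that $\phi_N^*$ carries spectra that are $<r$ to spectra that are $<k$. Apply $\phi_N^*$ to $\bar P_rY\to Y\to Y''$ and use Lemma 1. ∎
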